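\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\A{\mathcal A}
\newcommand\W{\mathcal W}
\newcommand\X{\mathcal X}
\newcommand\bu{\mathbf u}
\newcommand\tg{\widetilde g}
\newcommand\tp{\widetilde\pi}
\newcommand\tm{\widetilde\mu}
\newcommand\dl{\underline{\dim}_{\rm loc}}
\newcommand\du{\overline{\dim}_{\rm loc}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\dist{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\title[Weak Gibbs measures on attractors with overlaps]{Multifractal analysis of weak Gibbs measures on generic $C^1$ attractors with overlaps}
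\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite systems of $C^1$ contractions of an interval, with no separation assumption. We prove that for a generic system the coding map is injective on every subshift of conformal dimension less than $1$. For an open and dense set of systems, either the strong separation condition holds, or the attractor is the union of an open set of points with continuum many codings and a uniquely coded set of finite type and dimension less than $1$. For a generic system and all its weak Gibbs measures, we then compute the $L^q$-spectrum on the whole real line and the Hausdorff spectrum of the upper local dimension. We also find exactly the exponents at which the multifractal formalism holds.
\end{abstract}

\maketitle

\section{Introduction}

The multifractal analysis of weak Gibbs measures on a conformal attractor is well understood as long as the pieces of the attractor do not overlap. The geometry then reproduces the symbolic dynamics, and every spectrum can be read from a pressure function.

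Recall that the lower $L^q$-spectrum of a compactly supported measure $\mu$ on $\R$ is
$$
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu(B_i)^q}{\log r},\qquad q\in\R,
$$
where $\{B_i\}$ runs over the packings by closed balls of radius $r$ centered in the support. The upper limit defines $\overline\tau_\mu$. For $x$ in the support, let $\dl(\mu,x)$ and $\du(\mu,x)$ be the lower and upper limits of $\log\mu(B(x,r))/\log r$, and put
$$
\overline E(\mu,\alpha)=\{x:\du(\mu,x)=\alpha\},\qquad E(\mu,\alpha)=\{x:\dl(\mu,x)=\du(\mu,x)=\alpha\}.
$$
With the convention $\dim_H\emptyset=-\infty$, the multifractal formalism holds at $\alpha$ if
$$
\dim_HE(\mu,\alpha)=\tau_\mu^*(\alpha):=\inf_{q\in\R}\{q\alpha-\tau_\mu(q)\}.
$$

In the absence of overlaps, this equality was proved for Gibbs measures in \cite{CLP,Rand} and for continuous potentials in \cite{Olivier,Kes,FLW}. Yuan \cite{Yuan} obtained it for random weak Gibbs measures of maps which are only $C^1$, and whose images may touch but have disjoint interiors.

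With overlaps, most of what is known concerns self-similar measures. On the line their dimension is now completely determined \cite{Hochman,OpenAI,KK}. Under exponential separation, their $L^q$-spectrum is known for $q\ge0$ \cite{Shmerkin,BF}. Negative $q$, and the decreasing part of the Hausdorff spectrum, are harder to reach, because they depend on the exceptional points which are covered by few pieces.

In this paper we keep the regularity assumptions of \cite{Yuan}, namely $C^1$ maps and continuous potentials. We work with a deterministic system and allow arbitrary overlaps. Our main result is that, in the $C^1$ topology, \emph{overlaps below dimension one can always be removed by a small perturbation}. A general position argument gives this only below dimension $1/2$, and in the $C^2$ topology it is false. Applied to the whole attractor, the result shows that the strong separation condition is open and dense among the systems of conformal dimension less than $1$. Applied to the exceptional points of a system of dimension larger than $1$, it shows that they are uniquely coded, by a subshift of finite type. This leads to the multifractal analysis of all weak Gibbs measures of a generic system, over the whole range of exponents.

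Section 2 contains the setting, the main results (Theorems~\ref{embedding}, \ref{structure} and~\ref{multifractal}) and examples. Section 3 collects estimates on random perturbations. The three theorems are proved in Sections 4, 5 and 6.

\section{Setting and main results}

\subsection{Subshifts, topological pressure and weak Gibbs measures}

Let $\A=\{1,\dots,m\}$ with $m\ge2$, let $\Sigma=\A^\N$, and let $\sigma$ be the shift. We write $|u|$ for the length of a word, $[u]$ for its cylinder, and $\omega|n=\omega_1\cdots\omega_n$. A \emph{subshift} is a closed set $\Lambda\subset\Sigma$ with $\sigma\Lambda\subset\Lambda$. Its words of length $n$ form the set $\Lambda_n$, and $\Lambda_*=\bigcup_{n\ge0}\Lambda_n$. Let $\Lambda^{(n)}$ be the set of sequences all of whose subwords of length $n$ lie in $\Lambda_n$. These sets decrease to $\Lambda$, and $\Lambda$ is of \emph{finite type} if $\Lambda=\Lambda^{(n)}$ for some $n$.

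We denote by $P_\Lambda$ the topological pressure on $\Lambda$, and put $P=P_\Sigma$. Let $\Phi:\Sigma\to\R$ be continuous with $P(\Phi)=0$, and set $p_u=\exp\sup_{[u]}\sum_{k<|u|}\Phi\circ\sigma^k$. A probability measure $\tm$ on $\Sigma$ is a \emph{weak Gibbs measure} for $\Phi$ if $\tm([u])=p_ue^{o(|u|)}$, uniformly in $u$. The eigenmeasures of the transfer operator have this property, so such measures exist.

\subsection{A model of attractor with overlaps}

Let $I=[0,1]$. Let $\X$ be the set of $m$-tuples $f=(f_i)_{i\in\A}$ of $C^1$ maps from $I$ into $(0,1)$ with $0<|f_i'|<1$. It is open in $C^1(I)^m$. A property is \emph{generic} if it holds on a residual subset of $\X$. Put
$$
f_u=f_{u_1}\circ\dots\circ f_{u_n},\qquad r_u=|f_u(I)|,\qquad \pi_f(\omega)=\lim_nf_{\omega|n}(0),\qquad K=\pi_f(\Sigma).
$$
The elements of $\pi_f^{-1}(x)$ are the \emph{codings} of $x$. Let $U$ be the set of points with exactly one coding, and let $\Upsilon=\pi_f^{-1}(U)$. The \emph{strong separation condition} means that the sets $f_i(K)$ are pairwise disjoint, that is, $U=K$.

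Let $\Psi(\omega)=\log|f'_{\omega_1}(\pi_f\sigma\omega)|$. The \emph{conformal dimension} $s_f(\Lambda)$ of a subshift is the root of $P_\Lambda(s\Psi)=0$, with $s_f(\emptyset)=0$. It is continuous in $f$, and $s_f(\Lambda^{(n)})$ decreases to $s_f(\Lambda)$. We write $s(f)=s_f(\Sigma)$.

\begin{theorem}\label{embedding}
Let $\Lambda$ be a subshift. The systems for which the sets $f_i(\pi_f\Lambda)$, $i\in\A$, are pairwise disjoint form an open and dense subset of $\{f\in\X:s_f(\Lambda)<1\}$. For a generic $f\in\X$, the map $\pi_f$ is injective on every subshift of conformal dimension less than $1$.
\end{theorem}

\begin{theorem}\label{structure}
For $f$ in an open and dense subset of $\X$, the set $\Upsilon$ is a nonempty subshift of finite type, it is locally independent of $f$, and $s_f(\Upsilon)<1$. Moreover, one of the following holds.
\begin{enumerate}
\item $s(f)<1$, and $f$ satisfies the strong separation condition.
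\item $s(f)>1$, the set $K\setminus U$ is open in $\R$ and dense in $K$, and each of its points has continuum many codings.
\end{enumerate}
\end{theorem}

\subsection{Multifractal analysis of the weak Gibbs measures}

A weak Gibbs measure on $K$ is a measure $\mu=\tm\circ\pi_f^{-1}$ with $\tm$ as above. For an invariant probability measure $\nu$ of entropy $h(\nu)$, set
$$
\alpha(\nu)=\frac{\int\Phi\,d\nu}{\int\Psi\,d\nu},\qquad d(\nu)=\frac{h(\nu)}{-\int\Psi\,d\nu}.
$$
Then $d(\nu)\le\alpha(\nu)$, with equality exactly for the equilibrium states of $\Phi$. Define $T_\Lambda(q)$ by $P_\Lambda(q\Phi-T_\Lambda(q)\Psi)=0$, and put $T=T_\Sigma$. By the variational principle,
$$
T_\Lambda(q)=\min_\nu\{q\alpha(\nu)-d(\nu)\},\qquad T_\Lambda^*(\alpha)=\max\{d(\nu):\alpha(\nu)=\alpha\},
$$
where $\nu$ runs over the invariant measures on $\Lambda$ and $\max\emptyset=-\infty$.

\begin{definition}
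Let $f$ be as in Theorem~\ref{structure}. If $s(f)<1$, put $D=T^*$. If $s(f)>1$, put
$$
\alpha_0=\min\{\alpha(\nu)-d(\nu)+1:\ d(\nu)\ge1\},\qquad
D(\alpha)=\begin{cases}T^*(\alpha)&\text{if }\alpha<\alpha_0,\\ 1&\text{if }\alpha=\alpha_0,\\ \max_\Lambda T^*_\Lambda(\alpha)&\text{if }\alpha>\alpha_0,\end{cases}
$$
where $\Lambda$ runs over the finitely many irreducible components of $\Upsilon$.
\end{definition}

\begin{theorem}\label{multifractal}
For a generic $f\in\X$, every weak Gibbs measure $\mu$ on $K$ has the following properties.
\begin{enumerate}
\item $\dim_H\overline E(\mu,\alpha)=D(\alpha)$ for all $\alpha\in\R$.
\item $\tau_\mu(q)=\overline\tau_\mu(q)=\inf_\alpha\{q\alpha-D(\alpha)\}$ for all $q\in\R$. Thus $\tau_\mu^*$ is the concave envelope of $D$.
\item The multifractal formalism holds at $\alpha$ if and only if $D$ coincides with its concave envelope at $\alpha$. In particular, it holds everywhere if $s(f)<1$.
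\item If $s(f)>1$, then $\dim_HE(\mu,\alpha)=D(\alpha)$ for all $\alpha\ge\alpha_0$. Moreover $\du(\mu,x)\le\alpha_0$ for every $x\in K\setminus U$, and Lebesgue almost every point of $K$ belongs to $E(\mu,\alpha_0)$.
\end{enumerate}
\end{theorem}

The closest earlier result to Theorem~\ref{embedding} is Moreira's theorem \cite{Moreira}, by which two regular Cantor sets can be made disjoint by a $C^1$-small perturbation. We borrow its two main ideas. One is a downward induction on the number of ways in which a point can reach the intersection. The other is the accumulation of small distortions along a long orbit. In \cite{Moreira}, each Cantor set is already separated and has bounded geometry, and one of them can be moved while the other stays fixed. Here a set has to be separated from itself. Both sides of the intersection move together, and there is no uniform lower bound on the relative size of the gaps. In the $C^{1+\alpha}$ topology, a generic system of dimension less than $1$ either is strongly separated or has an attractor of Assouad dimension $1$ \cite{BKRS}, and both cases occur on open sets. For transversal self-similar families, the overlap set typically has dimension at most $\max(0,2s-1)$ \cite{SX}.

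The open sets in Theorem~\ref{structure}(2) are built by the probabilistic method of Moreira and Yoccoz \cite{MY}. The description of $\Upsilon$ resembles known results on unique expansions in non-integer bases \cite{GS,dVK}. The relevance of unique expansions to large local dimensions was observed for Bernoulli convolutions in \cite{JSS}.

Concerning Theorem~\ref{multifractal}, Feng \cite{Feng} proved the multifractal formalism for all self-conformal measures at the exponents $\tau_\mu'(q)$, $q\ge1$. For $q\ge0$, our formula for $\tau_\mu$ is the one found for exponentially separated self-similar measures in \cite{Shmerkin,BF}. B\'ar\'any, Simon and \'Spiewak \cite{BSS} obtained the whole Hausdorff spectrum for almost every self-similar system with $s<1$. Theorem~\ref{multifractal} covers nonlinear maps, continuous potentials, all real $q$, and the case $s>1$.

\begin{remark}\label{limits}
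Theorem~\ref{multifractal} gives $\dim_HE(\mu,\alpha)=D(\alpha)$ in all cases but one, namely $\alpha<\alpha_0=1$ and $D(\alpha)<\tau_\mu^*(\alpha)$ (see the end of Section 6). In that case we only prove $\dim_HE(\mu,\alpha)\le D(\alpha)$, which is enough to show that the formalism fails. We do not treat random environments.
\end{remark}

\subsection{Examples}

Let $f_1,f_2$ be increasing affine maps of ratio $0.35$ with disjoint images. They generate a Cantor set $C$ of thickness $7/6$. Let $f_3$ be affine with a small ratio, and such that the convex hull of $f_3(C)$ contains a point of $C$ in its interior. Then $s(f)<1$. By Newhouse's gap lemma \cite{Newhouse}, $f_3(C)$ meets $C$, and this persists under $C^2$-small perturbations. So Theorems~\ref{embedding} and~\ref{structure} are false in the $C^2$ topology.

Next let $f$ be generic and close to a pair of distinct increasing affine maps of ratio $\lambda>(\sqrt5-1)/2$. Then $K$ is an interval and $U$ consists of its two endpoints. If $\tm$ is the $(\frac12,\frac12)$ Bernoulli measure, Theorem~\ref{multifractal} shows that $\mu$ has local dimension $1$ at \emph{every} interior point of $K$. If $\tm$ is a $(p,1-p)$ Bernoulli measure with $p>\lambda$ and entropy larger than $\log(1/\lambda)$, then $\alpha_0=1$ and $0<T^*(1)<1$. The formalism then fails on an interval to the left of $1$.

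\section{Basic properties of random perturbations. Upper bounds for the mass of balls}

Section 3.1 fixes conventions. Section 3.2 introduces a family of random perturbations and its transversality properties. Section 3.3 uses it to bound the mass of balls for generic systems, and Section 3.4 draws geometric consequences.

\subsection{Conventions}

For a fixed $f$ we have $|f_u'|=r_ue^{o(|u|)}$ on $I$, and $p_u$ and $r_u$ are multiplicative up to subexponential factors. Let $\mathcal C(r)$ be the set of minimal words with $r_u\le r$. For these words $r_u=r^{1+o(1)}$. The definition of $T_\Lambda$ gives
\begin{equation}\label{series}
\sum_{u\in\Lambda_*}p_u^qr_u^{-t}<\infty\ \text{ if }t<T_\Lambda(q),\qquad
\sum_{u\in\Lambda_*,\ r_u\ge r}p_u^q\Big(\frac r{r_u}\Big)^t\le r^{\min(t,T_\Lambda(q))+o(1)}\ \text{ for all }t.
\end{equation}

All perturbation arguments are local. We fix $0<\kappa<1/3$, $\kappa<\lambda<1$ and $c_0>0$ such that all systems $g$ near the given one satisfy $\kappa\le|g_i'|\le\lambda$ and $g_i(I)\subset[c_0,1-c_0]$. For two such systems, $\|g_u-\tg_u\|_\infty$ and $\|\pi_g-\pi_{\tg}\|_\infty$ are at most $\|g-\tg\|_\infty/(1-\lambda)$. We sometimes use a continuous, piecewise $C^1$ system $g$ for which $g-f$ and $g'-f'$ are uniformly small. Mollifying $g-f$ then gives elements of $\X$ which are $C^1$-close to $f$ and as close to $g$ as we wish in the uniform norm.

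We use three times the following elementary fact. If a finite directed multigraph without loops has out-degrees at most $d$, its vertices can be ordered so that each is joined to the earlier ones by at most $2d$ edges. In particular it has an independent set containing a proportion at least $1/(2d+1)$ of the vertices.

\subsection{Random perturbations}

Fix a smooth function $b$ with $\mathbf 1_{[-1,1]}\le b\le\mathbf 1_{[-2,2]}$, and an integer $L$ with $8\lambda^L/(1-\lambda)\le(1-\lambda)/2$. Given a system $F$ and a small $\rho>0$, the \emph{random perturbation of $F$ at scale $\rho$} is
$$
F_i^\xi(x)=F_i(x)+\rho^2\sum_{a\in\Z}\xi_{i,a}\,b(x/\rho-a),
$$
where the $\xi_{i,a}$ are independent and uniform on $[-1,1]$. It is $O(\rho)$-close to $F$ in the $C^1$ norm, and its coding map satisfies $\pi_\xi=\pi_F+O(\rho^2)$.

We call the pairs $e=(i,a)$ \emph{variables}. Put $x_t(\omega)=\pi_F(\sigma^t\omega)$. We say that $\omega$ \emph{uses} $(i,a)$ at time $t\ge1$ if $\omega_t=i$ and $|x_t(\omega)-a\rho|\le3\rho$. Let $e_t(\omega)=(\omega_t,a)$, where $a$ is an integer nearest to $x_t(\omega)/\rho$. Iterating the relation $\pi_\xi\omega=F^\xi_{\omega_1}(\pi_\xi\sigma\omega)$ gives
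\begin{equation}\label{difference}
\pi_\xi\omega-\pi_{\xi'}\omega=\rho^2\sum_{t\ge1}\gamma_t\sum_a(\xi-\xi')_{\omega_t,a}\,b\big(\pi_{\xi'}(\sigma^t\omega)/\rho-a\big).
\end{equation}
Here the $\gamma_t$ are products of difference quotients, with $\gamma_1=1$ and $\kappa\le|\gamma_{t+1}/\gamma_t|\le\lambda$. The inner sum has at most four nonzero terms. They involve only variables used at time $t$, and the coefficient of $e_t(\omega)$ is $1$.

Suppose that $G_1,\dots,G_k$ are functions of $\xi$ and $e^1,\dots,e^k$ are distinct variables. Suppose that $\max_a|G_a(\xi)-G_a(\xi')|\ge c\|\xi-\xi'\|_\infty$ whenever $\xi$ and $\xi'$ differ only in these variables. Conditioning on the other variables, we get
\begin{equation}\label{smallball}
\PP(|G_a|\le r\text{ for all }a)\le(r/c)^k.
\end{equation}

\begin{lemma}\label{pairs}
Suppose that the fixed points of $F_u$ and $F_v$ are at distance at least $c_1>0$ whenever $1\le|u|,|v|\le L$ and $u_1\ne v_1$. Let $\rho$ be small in terms of $c_1$, let $\omega_1\ne\omega_1'$, and put $G(\xi)=\pi_\xi\omega-\pi_\xi\omega'$.
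\begin{enumerate}
\item If $|\pi_F\omega-\pi_F\omega'|\le\rho$, there is $e=e(\omega,\omega')\in\{e_1(\omega),e_1(\omega')\}$ with the following property. If $\|\xi-\xi'\|_\infty$ is attained at $e$, and $\xi,\xi'$ agree at all the other variables used by $\omega$ or $\omega'$ up to time $L$, then $|G(\xi)-G(\xi')|\ge\frac{1-\lambda}2\rho^2\|\xi-\xi'\|_\infty$.
\item In all cases, $\PP(|G|\le r)\le C\rho^{-2}r$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\in\{\omega,\omega'\}$, call $t\in[0,L]$ a return of $\zeta$ if $|x_t(\zeta)-\pi_F\omega|\le5\rho$. If $t<t'$ are returns, the word $\zeta_{t+1}\cdots\zeta_{t'}$ has its fixed point within $O(\rho)$ of $\pi_F\omega$. So all the words obtained in this way begin with the same letter. One of $\omega_1,\omega_1'$ differs from this letter, say $\omega_1$. We take $e=e_1(\omega)$.

If $\zeta$ uses $e$ at time $t+1\le L$, then $t$ is a return and $\zeta_{t+1}=\omega_1$, so $t$ is the last return of $\zeta$. Hence, up to time $L$, the sequence $\omega$ uses $e$ only at time $1$, and $\omega'$ uses it at most once and not at time $1$. By \eqref{difference},
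$$
|G(\xi)-G(\xi')|\ge\big(1-\lambda-8\lambda^L/(1-\lambda)\big)\rho^2\|\xi-\xi'\|_\infty.
$$
This proves (1). For (2) we may assume that $r\le\rho^2$ and that the event is not empty. Then (1) and \eqref{smallball} apply.
\end{proof}

\begin{lemma}\label{periodic}
The polynomial systems $F$ such that $s(F)\ne1$ and $\pi_F$ is injective on periodic sequences are dense in $\X$.
\end{lemma}

\begin{proof}
Join a polynomial system, by a segment in $\X$, to an affine system with the same orientations and with disjoint images. Along the segment, the fixed point of each word is a real analytic function of the parameter. So is the conformal dimension, by the analyticity of the pressure on H\"older potentials \cite{Ruelle}. Each of the countably many equalities to be avoided fails at the affine end, so it holds for finitely many parameters only.
\end{proof}

\subsection{An upper bound for the mass of balls}

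The next bound says that a ball is no heavier than it would be if the mass of a single cylinder $[u]$ were spread uniformly over $f_u(I)$.

\begin{proposition}\label{mass}
A generic $f$ has the following property. For every weak Gibbs measure $\mu$ and every $\delta>0$, there are arbitrarily small $r$ such that every ball $B(x,r)$ meeting $K$ satisfies
\begin{equation}\label{massbound}
\mu(B(x,r))\le r^{-\delta}\max\big\{p_u\,r/r_u:\ r_u\ge r,\ \dist(x,f_u(I))\le6r\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ and the Gibbs measure $\tm$ of a locally constant potential. Write $\mu_g=\tm\circ\pi_g^{-1}$. We will show that every $f$ can be approximated by piecewise $C^1$ systems $g$ for which, with $r$ as small as we wish and some $n$,
\begin{equation}\label{goal}
\mu_g(J)\le r^{-2\delta}\max_{|u|\le n}\tm([u])\,|g_u^{-1}(J)|\quad\text{for all closed intervals $J$ of length }4r.
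\end{equation}

This is enough. Indeed, every $\tg$ uniformly close to $g$ then satisfies
$$
\mu_{\tg}(B(x,r))\le r^{-2\delta}\max_u\tm([u])\,|\tg_u^{-1}(B(x,3r))|.
$$
So a generic system satisfies this inequality for arbitrarily small $r$, for all rational $\delta$, and for a countable dense set of normalized potentials. If the maximizing word has $r_u<r$, replace it by its longest prefix with $r_u\ge r$. Finally, if two normalized potentials differ by at most $\delta$, their weak Gibbs measures satisfy $\mu(B(x,r/2))\le r^{-O(\delta)}\mu'(B(x,r))$. This gives \eqref{massbound} at the radius $r/2$, with $O(\delta)$ in place of $\delta$.

\smallskip
\noindent{\bf Step 1: a piecewise affine approximation.}
Fix a prime $\mathfrak p>m$, and let $\Z_{(\mathfrak p)}$ be the ring of rationals with denominator prime to $\mathfrak p$. Its residue classes modulo $\mathfrak p$ are dense in $\R$. So we can approximate $f$ by a piecewise affine system $F$ with break points in $\Z_{(\mathfrak p)}$, slopes in $\mathfrak p\Z_{(\mathfrak p)}$, and $F_i(0)\in i+\mathfrak p\Z_{(\mathfrak p)}$. Every affine piece of $F_i$ then maps $\Z_{(\mathfrak p)}$ into $i+\mathfrak p\Z_{(\mathfrak p)}$. Extend $F_i$ to a homeomorphism of $\R$ by its two extreme pieces.

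There is an integer $A_0$ such that, for all large $\ell$, all $x\in\R$ and all intervals $J$ of length $e^{-A_0\ell}$,
\begin{equation}\label{few}
\#\{u:\ |u|\le\ell,\ F_u^{-1}(x)\in J\}\le\ell^{A_0}.
\end{equation}
To see this, write $F_u^{-1}(x)=\varphi_u^{-1}(x)$, where $\varphi_u$ is the composition of the affine pieces met along the backward orbit of $x$. At break points we choose the piece by a fixed rule. Distinct words of the same length give distinct maps $\varphi_u$: cancel the common prefix and evaluate at $0$ modulo $\mathfrak p$. If these maps have the same slope, the two preimages of $x$ differ by a nonzero rational number with denominator at most $C^\ell$. The number of possible lengths and slopes is polynomial in $\ell$, and \eqref{few} follows.

\smallskip
\noindent{\bf Step 2: heavy intervals have few heavy preimages.}
Let $\ell\to\infty$, and put $\rho=e^{-A_1\ell}$ and $r=e^{-A_2\ell}$. Here $A_1>A_0+\log(1/\kappa)$, and $A_2$ is so large that $r^{\delta/4}\le(\kappa^2/2m)^\ell\rho^2$. Let $g=F^\xi$ be the random perturbation at scale $\rho$. Call a closed interval $J$ \emph{heavy} if $|J|\ge r$ and $\mu_g(J)>r^{-\delta}|J|$. A heavy interval has length less than $r^\delta$. Note also that if $g_u^{-1}(J)$ meets the attractor, its length is at least $\min(c_0,\lambda^{-|u|}|J|)$.

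We claim that with probability tending to $1$, each heavy $J$ has at most $M=\ell^{A_0+2}$ heavy preimages $g_u^{-1}(J)$, $u\in\A^\ell$.

For each power of two $t\in[r,2r^\delta]$, draw a sample $\mathcal S_t$ of $\lceil r^{\delta/2}/t\rceil$ independent sequences of law $\tm$, independently of $\xi$. A dyadic interval of length $t$ and mass at least $r^{-\delta}t/6$ misses $\pi_g\mathcal S_t$ with probability at most $\exp(-r^{-\delta/2}/6)$. So we may assume that every heavy interval with length in $(t/2,t]$ is within distance $t$ of $\pi_g\mathcal S_t$. Let
$$
\mathcal F_t=\{u\omega:\ u\in\A^\ell,\ \omega\in\mathcal S_{t'}\text{ for some }t'\ge t\},\qquad\text{so that}\quad\#\mathcal F_t\le4m^\ell r^{\delta/2}/t.
$$
Suppose that the claim fails for some $J$ with $t/2<|J|\le t$, and pick $x\in J\cap r\Z$. Then more than $M$ words $u\in\A^\ell$ extend to sequences $\omega\in\mathcal F_t$ with
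\begin{equation}\label{hit}
|\pi_g\omega-x|\le3\kappa^{-\ell}t.
\end{equation}
The right-hand side is at most $\rho^2$. Hence $|x_n(\omega)-F_{\omega|n}^{-1}(x)|\le\rho$ for $n\le\ell$.

Consider all the prefixes $v$ of these words $u$. Link two of them when the points $F_v^{-1}(x)$ are within $20\rho$ of each other. By \eqref{few}, each connected component has at most $\ell^{A_0}$ elements, so there are at least $\ell^2$ components. In each of them choose a shortest word $v$, and one of our sequences $\omega^v$ extending it. Discard the empty word, and put $e^v=e_{|v|}(\omega^v)$.

Since $v$ is shortest in its component, $\omega^v$ does not use $e^v$ before time $|v|$. If it uses $e^v$ again within the next $L$ steps, then $F_v^{-1}(x)$ is within $O(\rho)$ of the fixed point of a word of length at most $L$. This happens for $O(1)$ words $v$, which we discard. At any given time, a sequence uses at most one of the variables $e^v$. Draw an arrow from $v$ to $v'\neq v$ if $\omega^v$ uses $e^{v'}$ up to time $\ell+L$. The out-degrees are at most $\ell+L$, so for large $\ell$ there is an independent set of any fixed size $k$. Take $k>8/\delta$.

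We have found $k$ pairs $(\omega^a,n_a)\in\mathcal F_t\times\{1,\dots,\ell\}$ which satisfy \eqref{hit} and the following condition. The variables $e_{n_a}(\omega^a)$ are distinct, and up to time $n_a+L$ the sequence $\omega^a$ uses only its own among them, and only at time $n_a$. This condition does not involve $\xi$. For a given tuple satisfying it, \eqref{difference} shows that \eqref{smallball} applies with $c=\kappa^\ell\rho^2/2$. Summing over $x$, $t$ and all tuples, the probability of failure is at most
$$
r^{-2}\big(24\,\ell\,m^\ell\kappa^{-2\ell}\rho^{-2}r^{\delta/2}\big)^k\le r^{-2+k\delta/4}\longrightarrow0.
$$

\smallskip
\noindent{\bf Step 3: conclusion.}
Fix $g$ as in the claim, and $J$ of length $4r$. Starting from $J$, replace each heavy interval by its $m^\ell$ preimages, until no heavy interval is left. The resulting tree has depth $O(1)$, because heavy intervals grow by a factor at least $\lambda^{-\ell}$ at each step. So it has at most $m^\ell M^{O(1)}=o(r^{-\delta})$ leaves $u$. The Gibbs property gives
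$$
\mu_g(J)\le C\sum_{\text{leaves}}\tm([u])\,\mu_g(g_u^{-1}J)\le Cr^{-\delta}\sum_{\text{leaves}}\tm([u])\,|g_u^{-1}J|,
$$
and \eqref{goal} follows.
\end{proof}

\subsection{Multiplicities and gaps}

Let $\Lambda\ne\emptyset$ be a subshift with $s_f(\Lambda)<\beta<1$. Then $\sum_{u\in\Lambda_n}\|f_u'\|_\infty^\beta<1$ for some $n$. Hence there are a neighborhood of $f$ and, for $0<\theta<1$, finite sets $\Lambda[\theta]\subset\Lambda$ with
\begin{equation}\label{net}
\#\Lambda[\theta]\le C\theta^{-\beta},
\end{equation}
such that for each $\omega\in\Lambda$ there is $\omega'\in\Lambda[\theta]$ with $|\pi_g\omega-\pi_g\omega'|\le\theta$ for all $g$ in the neighborhood.

\begin{lemma}\label{gaps}
Let $f$ be as in Proposition~\ref{mass}, and let $s_f(\Lambda)<1$. For every $\delta>0$ there is $C$ such that all $g$ in a neighborhood of $f$ in $\X$ have the following properties.
\begin{enumerate}
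\item $|g_u'(x)|\le Ce^{\delta|u|}|g_u'(y)|$ for all $u,x,y$, and $|g_i'(x)|\le e^\delta|g_i'(y)|$ if $|x-y|\le1/C$.
\item Each point lies in at most $Ce^{\delta n}$ of the intervals $g_u(I)$, $u\in\Lambda_n$.
\item Each interval of length $r\le1/C$ contains an interval of length $r^{1+\delta}$ which is disjoint from $\pi_g\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the uniform continuity of $\log|f_i'|$.

For (2), choose $a<1$ and a continuous $\Phi\le a\Psi$ with $P(\Phi)=0$ and $\Phi=a\Psi$ on $\Lambda$. If $s(f)<1$, take $\Phi=s(f)\Psi$. Otherwise take $a\in(s_f(\Lambda),1)$ and $\Phi=a\Psi-c\dist(\cdot,\Lambda)$. A suitable $c$ exists, since the pressure is positive at $c=0$ and tends to $P_\Lambda(a\Psi)<0$ as $c\to\infty$.

Let $\eta>0$. By \eqref{massbound}, there are arbitrarily small $r$ such that $\mu(B(x,r))\le r^{a-\eta}$ for all $x$. The words of $\mathcal C(r)\cap\Lambda_*$ have mass $r^{a+o(1)}$. So each point lies in $f_u(I)$ for at most $r^{-2\eta}$ of them. Let $M_g(n)$ be the maximal multiplicity in (2). Cutting a word of $\Lambda_n$ into successive words of $\mathcal C(r)$ and a remainder, we get $M_f(n)\le C_r\kappa^{-2\eta n}$. Thus $M_f(n)\le e^{\delta n}$ for some $n$. Since $M_g(n)$ is upper semicontinuous in $g$ and submultiplicative in $n$, part (2) follows.

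For (3), apply (1) and (2) with a constant $\eta$ much smaller than $\delta(1-\beta)$. Let $|J|=r$. Consider the minimal words $u\in\Lambda_*$ with $|g_u(I)|\le r$ for which $g_u(I)$ meets $J$. The interval of the parent of such a word contains an endpoint of $J$, so there are at most $r^{-O(\eta)}$ of them. By \eqref{net} with $\theta=r^{\delta/2}$, the set $J\cap\pi_g\Lambda$ is covered by $r^{-\beta\delta/2-O(\eta)}$ intervals of length $r^{1+\delta/2-O(\eta)}$. Their total length is less than $r/2$, so they leave a gap longer than $r^{1+\delta}$.
\end{proof}

\section{Removal of the overlaps: Proof of Theorem~\ref{embedding}}

Fix $\Lambda\neq\emptyset$, and a system $f$ as in Proposition~\ref{mass} with $s_f(\Lambda)<\beta<1$. Let $\Lambda^+=\sigma^{-1}\Lambda$. This subshift contains $\Lambda$ and has the same conformal dimension. For a system $g$ put $X_g=\pi_g\Lambda$ and $X_g^+=\pi_g\Lambda^+=\bigcup_ig_i(X_g)$. Define
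\begin{align*}
S_g(\theta)&=\{z:\ \dist(z,g_i(X_g))\le\theta\text{ for at least two letters }i\},\\
\mathcal R_g(y,N,\theta)&=\{u:\ 0\le|u|\le N,\ g_u(y)\in S_g(\theta)\}.
\end{align*}

\begin{definition}
The system $g$ has property $\mathcal P(j,N,\theta)$ if, for every $y\in X_g$,
\begin{enumerate}
\item[(i)] $\#\mathcal R_g(y,N,\theta)\le j$;
\item[(ii)] $|g_u(y)-g_v(y)|>\theta$ whenever $1\le|u|,|v|\le N$ and $u_1\ne v_1$.
\end{enumerate}
We say that $\mathcal H(j)$ holds if there is $A\ge1$ such that, for every neighborhood $\mathcal N$ of $f$ and all large $N$, some $g\in\mathcal N$ has property $\mathcal P(j,N,e^{-AN})$.
\end{definition}

It is essential that $A$ does not depend on $\mathcal N$. We first prove $\mathcal H(j)$ for some $j$, and then lower $j$ to $0$.

\subsection{The initial step}

\begin{proposition}\label{initial}
$\mathcal H(j)$ holds for some $j$.
\end{proposition}

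\begin{proof}
Take a system in $\mathcal N$ given by Lemma~\ref{periodic}, and perturb it randomly at a small scale independent of $N$. Let $\theta_1=e^{-A_1N}$, where $(1-\beta)A_1>2\log m$. Consider the pairs of sequences of the form $(u\omega,v\omega)$ or $(uv^\infty,i\omega)$ which have different first letters, where $|u|,|v|\le N$, $i\in\A$ and $\omega\in\Lambda[\theta_1]$. There are $O(m^{2N}\theta_1^{-\beta})$ of them. By Lemma~\ref{pairs}(2), for large $N$ some realization $F$ sends each pair to points more than $3\theta_1$ apart. Then $F$ satisfies (ii) with $\theta_1$. Moreover $\pi_F(uv^\infty)\notin S_F(\theta_1)$ when $|u|,|v|\le N$.

Put $\theta_2=(1-\lambda)\kappa^N\theta_1/2$. We claim that for $y\in X_F$,
\begin{equation}\label{apart}
|F_u(y)-F_{u'}(y)|>\theta_2\quad\text{for distinct }u,u'\in\mathcal R_F(y,N,\theta_1/2).
\end{equation}
If neither word is a prefix of the other, cancel their common prefix and use (ii). If $u'=uv$ and the inequality fails, then $y$ is within $\theta_1/2$ of the fixed point of $F_v$. This gives $\pi_F(uv^\infty)\in S_F(\theta_1)$, a contradiction.

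Now let $g$ be the random perturbation of $F$ at scale $\rho=\theta_2/100$, and let $\theta=e^{-AN}\le\rho^2$. For large $N$, every realization lies in $\mathcal N$ and satisfies (ii). Fix $k>2/(1-\beta)$ and $j=k(4L+1)$, and suppose that (i) fails. Then there are $\omega\in\Lambda[\theta]$ and more than $j$ words $u\in\mathcal R_F(\pi_F\omega,N,\theta_1/2)$ with the following property. For some $\zeta^u\in\sigma^{-1}\Lambda[\theta]$ whose first letter differs from that of $u\omega$,
\begin{equation}\label{collide}
|\pi_g(u\omega)-\pi_g\zeta^u|\le3\theta.
\end{equation}
Let $e^u=e(u\omega,\zeta^u)$ be given by Lemma~\ref{pairs}(1). If a sequence uses $e^u$ at time $t$, its point $x_{t-1}$ is within $5\rho$ of $\pi_F(u\omega)$. By \eqref{apart}, the $e^u$ are therefore distinct, and a sequence uses at most one of them at any given time. So we can select $k$ of the words $u$ such that, up to time $L$, no selected pair $(u\omega,\zeta^u)$ uses the variable of another one.

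For a given selection with this property, Lemma~\ref{pairs}(1) and \eqref{smallball} bound the probability of the $k$ inequalities \eqref{collide} by $(C\theta\rho^{-2})^k$. Hence (i) fails with probability at most
$$
C\theta^{-\beta}\big(Cm^N\rho^{-2}\theta^{1-\beta}\big)^k.
$$
If $A$ is large in terms of $m,\kappa,\beta$, the bracket is at most $\theta^{(1-\beta)/2}$ for large $N$, and the bound tends to $0$.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{descent}
If $j\ge1$, then $\mathcal H(j)$ implies $\mathcal H(j-1)$.
\end{proposition}

The idea is as follows. Behind a point which reaches the overlaps in the maximal number of ways, the backward orbit neither branches nor returns for a long time. Along this orbit we gradually collapse small pieces of $X_g$ onto points. These points are chosen so that one of the $j$ images of each piece falls into a gap.

\begin{proof}
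{\bf Step 1: the scales.}
Let $A$ be given by $\mathcal H(j)$. Fix an integer $H\ge4$ with $\lambda^{H-2}\kappa^{-2}<e^{-2}$, and put
$$
\theta_0=e^{-AHN},\qquad\theta_1=\kappa^{2N}\theta_0,\qquad r=\kappa^{3N}\theta_1.
$$
Let $\eps>0$ be small. Choose $\delta>0$, independent of $N$, such that $Q:=r^{-\delta}=e^{\eps N/30}$. Note that $Q\ge e^{4\delta N}$. Put $r'=re^{-\eps N/2}$.

Take a neighborhood of $f$ of diameter at most $\eps$ in which Lemma~\ref{gaps} holds for $\Lambda^+$ and $\delta$. For large $N$ it contains a system $g$ with property $\mathcal P(j,HN,\theta_0)$. We drop the index $g$ and write $\mathcal R(y)=\mathcal R_g(y,HN,\theta_0)$. For words of length at most $2N$, the distortion of $g_u$ is at most $Q$. Each point lies in $g_u(I)$ for at most $Q/2$ such words of $\Lambda^+$.

We will construct a piecewise $C^1$ system $\tg$, which is $O(\eps)$-close to $g$ and has property $\mathcal P(j-1,N,re^{-N})$. After smoothing, the property holds with the threshold $re^{-N}/2$. This threshold does not depend on $\eps$, so $\mathcal H(j-1)$ will follow.

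\smallskip
\noindent{\bf Step 2: towers.}
A \emph{pattern} is a set $\bu$ of $j$ words which have a common suffix $v$ of length $N$, and the longest of which has length $2N$. For $0\le l<N$, let $v^l$ be the suffix of $v$ of length $l$. Let $\bu^l$ be obtained from $\bu$ by deleting the last $l$ letters of each word. Define the \emph{floors}
$$
Y_{\bu,0}=\{\pi\omega:\ v\omega\in\Lambda,\ \pi(u\omega)\in S(\theta_1)\text{ for all }u\in\bu\},\qquad Y_{\bu,l}=g_{v^l}(Y_{\bu,0})\subset X.
$$

\begin{fact}\label{floors}
If $\omega\in\Lambda$ and $\dist(\pi\omega,Y_{\bu,l})\le10\theta_1$, then $\mathcal R(\pi\omega)=\bu^l$ and $\omega$ begins with $v^l$.
\end{fact}

Indeed, the $j$ words of $\bu^l$ send $\pi\omega$ into $S(11\theta_1)\subset S(\theta_0)$, and by (i) there are no others. Next, let $y\in Y_{\bu,0}$ satisfy $|\pi\omega-g_{v^l}(y)|\le10\theta_1$. Suppose that $\omega$ and $v^l$ first differ at position $n+1$. Then $g_{v^{l-n}}(y)$ and $\pi\sigma^n\omega$ are within $10\theta_1\kappa^{-N}\le\theta_0$ of each other, and they lie in two different sets $g_i(X)$. So $v^{l-n}\in\mathcal R(y)=\bu$. This is impossible, because all words of $\bu$ have length at least $N$.

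The set $\bu^l$ determines $l$, and together with $v^l$ it determines $\bu$. So by Fact~\ref{floors}, floors with different indices $(\bu,l)$ are more than $10\theta_1$ apart.

\smallskip
\noindent{\bf Step 3: pieces and targets.}
In each pattern $\bu$ choose a word $u^*$ maximizing $|g_u(I)|$, and put $t=r/|g_{u^*}(I)|\in[r,r\kappa^{-2N}]$. Divide $I$ into consecutive intervals of length $t$. In every second one, Lemma~\ref{gaps}(3) gives an interval of length $t/Q$ disjoint from $X^+$. Cut $I$ at the midpoints of these gaps. The resulting closed intervals $J$ which meet $Y_{\bu,0}$ are the \emph{pieces} of $\bu$. They cover $Y_{\bu,0}$, their lengths lie in $[t,3t]$, and their endpoints are at distance at least $t/2Q$ from $X$. Also
$$
|g_{u^*}(J)|\ge r/Q,\qquad|g_u(J)|\le3Qr\quad(u\in\bu).
$$
Put $J_l=g_{v^l}(J)$ for $0\le l<N$. This interval lies within $\theta_1$ of $Y_{\bu,l}$. Hence the intervals $J_l$, taken over all patterns, pieces and levels, have pairwise disjoint interiors.

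By Lemma~\ref{gaps}(3), $g_{u^*}(J)$ contains a closed interval $G_J$ of length $r/Q^3$ disjoint from $X^+$. We shall choose a \emph{target} $z_J\in J$ such that $g_{u^*}(z_J)$ lies in the middle third of $G_J$. The admissible points make up a proportion at least $1/9Q^5$ of $J$.

Let $J'\ne J$ be a piece of a pattern $\bu'$, and let $u'\in\bu'\cap\Lambda^+_*$. Say that $(J',u')$ \emph{threatens} $J$ if $g_{u'}(J')$ meets $G_J$ and has length at least $r/Q^4$. In that case $g_{u'}(I)$, which is longer than $G_J$, contains an endpoint of $G_J$. So there are at most $Q$ choices of $u'$, and for each of them at most $Q+2$ choices of $J'$. Thus each piece has at most $Q^3$ threats. We choose the targets so that
\begin{equation}\label{targets}
|g_{u^*}(z_J)-g_{u'}(z_{J'})|>3r'\quad\text{whenever $(J',u')$ threatens }J.
\end{equation}
To do so, order the pieces so that each is related to the earlier ones by at most $2Q^3$ threats, in either direction. Choose the targets in this order. Each condition \eqref{targets} excludes a proportion at most $6Q^5e^{-\eps N/2}$ of the current piece. Since $108Q^{13}<e^{\eps N/2}$, an admissible point remains.

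\smallskip
\noindent{\bf Step 4: the perturbation.}
We define a homeomorphism $h$ of $I$, equal to the identity outside the intervals $J_l$. The marked point $z=g_{v^l}(z_J)$ cuts $J_l$ into two parts. For $x$ in the part whose other endpoint is $w$, call $|x-z|/|w-x|$ the \emph{ratio} of $x$. On each part let $h$ be the M\"obius map which multiplies the ratio by $e^{-\eps}$. Then $e^{-\eps}\le h'\le e^\eps$.

Put $\tg_i=g_i\circ h$, and let $\tp$ be the coding map of $\tg$. This system is $O(\eps)$-close to $g$, and $\|\tp-\pi\|_\infty\le Cr\kappa^{-2N}\le\theta_1/4$. By the choice of $H$, for any $\omega\in\Sigma$,
\begin{equation}\label{untouched}
\text{if $\tp\sigma^n\omega$ lies in no $J_l$ for $1\le n\le(H-2)N$, then }|\tp\omega-\pi\omega|\le re^{-N}.
\end{equation}

\begin{fact}\label{collapse}
Let $J$ be a piece of $\bu$, and let $\omega\in\Lambda$. If one of $\pi\omega$, $\tp\omega$ lies in $J$, then both do. In that case $\tp(u\omega)\in g_u(J)$ and $|\tp(u\omega)-g_u(z_J)|\le r'$ for all $u\in\bu$.
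\end{fact}

To prove this, note that $\mathcal R(\pi\omega)=\bu$ by Fact~\ref{floors}. For $1\le n\le(H-2)N$, the set $\mathcal R(\pi\sigma^n\omega)$ therefore contains a word of length $2N+n$. By Fact~\ref{floors} again, $\pi\sigma^n\omega$ is more than $10\theta_1$ away from all floors. So \eqref{untouched} applies, and $|\tp\omega-\pi\omega|\le re^{-N}\le t/4Q$. Thus both points lie in $J$, and the ratio of $\tp\omega$ is at most $12Q$.

Each of the $N$ maps composing $\tg_v$ sends an interval of the tower onto the next one, the last image being $g_v(J)$. It respects the marked points and multiplies ratios by at most $e^{\delta-\eps}$. Therefore
$$
|\tp(v\omega)-g_v(z_J)|\le12Qe^{(\delta-\eps)N}|g_v(J)|.
$$
Now let $w$ be a suffix of $u\in\bu$ with $|w|\ge N$. Suppose that $g_w(J)$ meets an interval $J'_l$ of a pattern $\bu'$, and let $u'$ be a longest word of $(\bu')^l$. Then $u'w\in\mathcal R(\pi\omega)$ and $2N<|u'w|\le4N$, contradicting $\mathcal R(\pi\omega)=\bu$. So the remaining letters of $u$ act in the same way for $\tg$ and for $g$. This gives $\tp(u\omega)\in g_u(J)$ and
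$$
|\tp(u\omega)-g_u(z_J)|\le36Q^3e^{(\delta-\eps)N}r\le r'.
$$

\smallskip
\noindent{\bf Step 5: verification.}
Property (ii) passes from $g$ to $\tg$, since $\|\tp-\pi\|_\infty\le\theta_1/4$. Suppose that $\mathcal R_{\tg}(\tp\omega^0,N,re^{-N})$ contains $j$ words for some $\omega^0\in\Lambda$. Append to each of them the same prefix of $\omega^0$, chosen so that the longest word gets length $2N$. Let $\omega$ be the rest of $\omega^0$. We obtain a pattern $\bu$ with $\pi\omega\in Y_{\bu,0}$. Let $J$ be the piece containing $\pi\omega$.

By Fact~\ref{collapse}, $\tp(u^*\omega)$ is within $r'$ of $g_{u^*}(z_J)$. It also belongs to $S_{\tg}(re^{-N})$. So there is $\zeta\in\Lambda^+$ with $\zeta_1\ne u_1^*$ and $|\tp\zeta-\tp(u^*\omega)|\le re^{-N}$. Then $\pi\zeta\in S(\theta_0)$ and
\begin{equation}\label{partner}
|\tp\zeta-g_{u^*}(z_J)|\le2r'.
\end{equation}
Hence $\tp\zeta\in G_J$. Since $\pi\zeta\in X^+$, we also have $|\tp\zeta-\pi\zeta|\ge r/4Q^3$.

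By \eqref{untouched}, there is $n$ with $1\le n\le(H-2)N$ such that $\tp\sigma^n\zeta\in J'_l$, for a piece $J'$ of a pattern $\bu'$. We have $\zeta|n\in\mathcal R(\pi\sigma^n\zeta)$. So Fact~\ref{floors} shows that $\zeta=u'\zeta'$ with $u'=\zeta|(n+l)\in\bu'$, $\zeta'\in\Lambda$ and $\tp\zeta'\in J'$. By Fact~\ref{collapse}, the interval $g_{u'}(J')$ contains both $\pi\zeta$ and $\tp\zeta$. It therefore meets $G_J$ and has length at least $r/Q^4$. Moreover $|\tp\zeta-g_{u'}(z_{J'})|\le r'$.

If $J'\ne J$, then $(J',u')$ threatens $J$, and \eqref{partner} contradicts \eqref{targets}. If $J'=J$, then $|g_{u^*}(\pi\omega)-g_{u'}(\pi\omega)|\le6Qr<\theta_0$ although $u^*_1\ne u'_1$. This contradicts (ii) for $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}]
Propositions~\ref{initial} and~\ref{descent} give $\mathcal H(0)$. If $g$ has property $\mathcal P(0,N,\theta)$ with $N\ge1$, the sets $g_i(X_g)$ are pairwise disjoint. Since the systems $f$ of Proposition~\ref{mass} are dense, this proves density. Openness is clear.

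Disjointness implies that $\pi_g$ is injective on $\Lambda$: cancel the common prefix of two sequences. There are countably many subshifts of finite type, and each subshift of conformal dimension less than $1$ is contained in one of them of dimension less than $1$. The second assertion follows.
\end{proof}

\section{Structure of the attractor: Proof of Theorem~\ref{structure}}

We first construct open sets which are covered many times by their own images. We then show that the points avoiding the images of a given open set form a subshift of dimension less than $1$, to which Theorem~\ref{embedding} applies.

\subsection{Open sets covered by their images}

\begin{lemma}\label{cover}
Let $\W$ be a set of $W+2$ words of the same length. Let $0<\theta<1$, $0<\gamma<1/10$ and $\delta=\gamma/100$, and suppose that $W\ge\theta^{-1-3\gamma}$. Among the systems with $\theta^{1+\delta}<|f_w'|<\theta^{1-\delta}$ for all $w\in\W$, the following property is open and dense.

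There are $k\ge1$, a nonempty open set $O\subset(0,1)$, and a set $\mathcal U$ of words of the same length, such that every point of $\overline O$ lies in at least $(W\theta^{1+2\gamma})^k>1$ of the sets $f_w(O)$, $w\in\mathcal U$. Each word of $\mathcal U$ has the form $uu'$ with $u\in\W^k$ and $|u'|\le2\gamma|u|$.
\end{lemma}

\begin{proof}
By compactness, the property persists under small perturbations, with the same $O$ and $\mathcal U$. To prove density we may assume, by Theorem~\ref{embedding}, that $\pi=\pi_f$ is injective on eventually periodic sequences.

\smallskip
\noindent{\bf Step 1: a place for the perturbation.}
If $\pi\omega$ is an extreme point of $K$, so is $\pi\sigma\omega$. So the first letter of any coding of an extreme point also begins an eventually periodic coding of it. Hence $\min K$ has a single coding, which is eventually periodic with period at most $2$. Remove two words from $\W$, including all those which occur in its periodic part. Let $\Lambda$ be the subshift generated by $\W^\N$. Then $\min K\notin\pi\Lambda$.

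Fix $w_0\in\W$ and $\omega=w_0^\infty$. Choose a word $a'$ such that $z=\pi(a'\omega)\notin\pi\Lambda$. The sequence $a'\omega$ is not periodic. Let $Z$ consist of $\pi\Lambda$, the points $\pi\sigma^n(a'\omega)$ with $n\ge1$, and the points $f_u(z)$ with $u$ a nonempty suffix of a concatenation of words of $\W$. Then $Z$ is compact and $z\notin Z$. Put $4\eta=\dist(z,Z)$ and $a=a'w_0^n$, where $\lambda^n<\eta/10$.

Let $u,v$ be concatenations of words of $\W$, and let $y$ be within $\eta$ of $\pi(\W^\N)$. For each suffix $w\ne av$ of $uav$, the point $f_w(y)$ is within $\eta$ of $Z$. On the other hand $f_{av}(I)\subset B(z,\eta/10)$. Suppose that $g$ is close to $f$, that $h$ is close to the identity and equal to it outside $B(z,2\eta)$, and that $\tg_i=g_i\circ h$. It follows that
\begin{equation}\label{once}
\tg_{uav}(y)=g_u\circ h\circ g_{av}(y).
\end{equation}

\smallskip
\noindent{\bf Step 2: the open set.}
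Let $g$ be a random perturbation of $f$ at a small fixed scale. Let $k$ be large, and put $l=\lfloor\gamma k\rfloor$, $t=\theta^{l(1-\delta)}$ and $R=t\theta^{k(1+\delta)}$. Below, $c,C>0$ denote constants independent of $k$. For $u\in\W^k$ and $v\in\W^l$, put $x_{u,v}=\pi_g(uav\omega)$.

Apply Lemma~\ref{pairs}(2) after cancelling common prefixes. Since $W\theta^{1+\delta}>1$ and $W^kR\ge1$, the expected number of triples $(u,u',v)$ with $|x_{u,v}-x_{u',v}|\le R$ is at most
$$
W^l\Big(W^k+C\sum_{n<k}W^{2k-n}R\,\theta^{-n(1+\delta)}\Big)\le CW^{l+2k}R.
$$
In the same way, the expected number of pairs $(v,v')$ with $|\pi_g(v\omega)-\pi_g(v'\omega)|\le\sqrt t$ is at most $CW^{2l}\sqrt t$. Fix a realization $g$ satisfying both bounds, with $C$ tripled.

Let $n_v(J)$ be the number of $u$ with $x_{u,v}\in J$, where $J$ runs over the cells of a grid of mesh $R$. At least half of the words $v$ satisfy $\sum_Jn_v(J)^2\le CW^{2k}R$. By the Cauchy--Schwarz inequality, they include a set $\mathcal V$ of at least $ct^{-1/2}$ words for which the points $\pi_g(v\omega)$ are $\sqrt t$-separated.

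Call $J$ \emph{good} for $v$ if $n_v(J)\ge W^kR/4$. The good cells contain at least half of the points $x_{u,v}$. By Cauchy--Schwarz again, each $v\in\mathcal V$ has at least $c/R$ good cells. Averaging over $v$, we find at least $c/R$ cells each of which is good for at least $ct^{-1/2}$ words of $\mathcal V$. Let $O$ be the union of their interiors, and $O'$ the union of their middle thirds. Then $O'$ has Lebesgue measure at least $c$, and \eqref{once} applies on $O$.

\smallskip
\noindent{\bf Step 3: the covering.}
The intervals $g_{av}(I)$, $v\in\mathcal V$, have length at most $t$ and are $c\sqrt t$-separated. Let $\zeta_v$ be independent and uniform on $[-2t,2t]$. We can choose $h$ as in Step 1, $O(\sqrt t)$-close to the identity in the $C^1$ norm, which translates each $g_{av}(I)$ by $\zeta_v$.

Let $x$ belong to the closure of a chosen cell $J$. Let $v\in\mathcal V$ be such that $J$ is good for $v$, and let $x_{u,v}\in J$. Then $g_u^{-1}(x)$ exists and is within $t$ of $\pi_g(av\omega)$. By \eqref{once}, $x\in\tg_{uav}(O')$ as soon as $\zeta_v$ lies in the subset $g_u^{-1}(x)-g_{av}(O')$ of $[-2t,2t]$. This has probability at least $p=c\theta^{2\delta l}$. So, with probability at least $p/2$, it happens for a proportion at least $p/2$ of these words $u$. These events are independent for different $v$. Outside an event of probability $\exp(-cpt^{-1/2})$, the point $x$ therefore lies in at least
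$$
pW^kR/8\ge(W\theta^{1+2\gamma})^k
$$
of the sets $\tg_{uav}(O')$. Since $pt^{-1/2}$ grows exponentially in $k$, some choice of the $\zeta_v$ works for all points of a $\theta^{3k}$-net of $\overline O$. Finally, $\tg_{uav}(O)$ contains the $\theta^{3k}$-neighborhood of $\tg_{uav}(O')$. So $\tg$ has the required property.
\end{proof}

To produce sets $\W$ we use a standard consequence of the ergodic theorem and the Shannon--McMillan--Breiman theorem. For a non-ergodic measure it is obtained by concatenating typical words of finitely many ergodic components.

\begin{fact}\label{typical}
Let $\nu$ be an invariant measure on an irreducible subshift of finite type $\Lambda$, and let $\eta>0$. For arbitrarily large $n$ there is $\W\subset\Lambda_n$ with $\W^\N\subset\Lambda$ such that $\frac1n\log\#\W$, $\frac1n\log p_w$ and $\frac1n\log r_w$ ($w\in\W$) are within $\eta$ of $h(\nu)$, $\int\Phi\,d\nu$ and $\int\Psi\,d\nu$ respectively.
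\end{fact}

If $d(\nu)>1$ and $\gamma$ is small, such a set satisfies the hypotheses of Lemma~\ref{cover} at $f$, for small $\eta$, large $n$ and a rational $\theta$ close to $\exp(n\int\Psi\,d\nu)$.

\subsection{Points avoiding an open set}

For a nonempty open set $O\subset(0,1)$, put $\Omega_f(O)=\bigcup_uf_u(O)$ and $\Lambda_f(O)=\pi_f^{-1}(K\setminus\Omega_f(O))$. This is a subshift. If a cylinder does not meet it, the projection of the cylinder is covered by finitely many sets $f_u(O)$, and this persists under perturbation. So, for each $n$,
\begin{equation}\label{usc}
\Lambda_g(O)\subset\Lambda_f(O)^{(n)}\quad\text{for all $g$ close to }f.
\end{equation}

\begin{lemma}\label{hole}
For a generic $f$, we have $s_f(\Lambda_f(O))<1$ for every nonempty open set $O\subset(0,1)$.
\end{lemma}

\begin{proof}
It suffices to treat one interval $O$ with rational endpoints. The condition is open by \eqref{usc}. For density, let $g$ be a random perturbation, at a small fixed scale, of a system given by Lemma~\ref{periodic}.

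Let $\beta\in(0,1)$ be rational. Let $\mathbf m$ be the Bernoulli measure on blocks of length $n$ given by rational weights $(m_u)_{u\in\A^n}$. Consider the event that $m_u\le\frac12\min|g_u'|^\beta$ for all $u$. On this event, a concatenation $w$ of $j$ blocks satisfies $\min|g_w'|^\beta\ge2^j\mathbf m([w])$. By Lemma~\ref{pairs}(2), the expectation on this event of $\iint|\pi_g\omega-\pi_g\omega'|^{-\beta}d\mathbf m\,d\mathbf m$ is at most $C\sum_j2^{-j}$. Fix a realization $g$ for which each of these countably many energies is finite whenever the corresponding event occurs.

Let $\Lambda=\Lambda_g(O)$. The system $g$ is smooth, so it has bounded distortion. Every ball of radius $r<1$ centered in its attractor therefore contains an interval $g_u(O)$ of length at least $cr$. So $\pi_g\Lambda$ is uniformly porous, and its upper box dimension is less than $1$.

Suppose that $s=s_g(\Lambda)\ge1$. The sums $Z_n=\sum_{u\in\Lambda_n}\|g_u'\|_\infty^s$ are submultiplicative, so $1\le Z_n=e^{o(n)}$. Choose rational weights on $\Lambda_n$ within a factor $2$ of $\|g_u'\|_\infty^s/Z_n$. For large $n$ the above event occurs, so $\mathbf m\circ\pi_g^{-1}$ has finite $\beta$-energy. This measure gives mass at least $(2Z_n)^{-j}Z_{nj}\ge(2Z_n)^{-j}$ to the $r$-neighborhood of $\pi_g\Lambda$, where $r=\lambda^{nj}$. Given $\eta>0$, this mass is at least $r^\eta$ if $n$ is large. By Cauchy--Schwarz, at least $cr^{2\eta-\beta}$ intervals of length $r$ are needed to cover $\pi_g\Lambda$. Letting $\beta\to1$ and $\eta\to0$ gives a contradiction.
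\end{proof}

From now on, $f$ belongs to the residual set on which $s(f)\ne1$ and the conclusions of Theorem~\ref{embedding}, Proposition~\ref{mass} and Lemma~\ref{hole} hold, as well as that of Lemma~\ref{cover} for all $\W$ and all rational $\theta,\gamma$ admissible at $f$.

\begin{proof}[Proof of Theorem~\ref{structure}]
We show that the conclusions hold in a neighborhood of $f$. If $s(f)<1$, this follows from Theorem~\ref{embedding}.

If $s(f)>1$, there is $\nu$ with $d(\nu)>1$, and we obtain an open set $O$ as in Lemma~\ref{cover}. Each point of $O$ has at least two preimages in $O$, under distinct words of a fixed length. So it belongs to $K$ and has continuum many codings. The same is true of every point of $\Omega_f(O)$, which is open in $\R$ and dense in $K$. By Lemma~\ref{hole} and Theorem~\ref{embedding}, $\pi_f$ is injective on $\Lambda_f(O)$. Since this subshift is a full preimage under $\pi_f$,
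\begin{equation}\label{dichotomy}
\Upsilon=\Lambda_f(O),\qquad K\setminus U=\Omega_f(O).
\end{equation}
In particular $\Upsilon$ is a subshift with $s_f(\Upsilon)<1$. It is nonempty because $\min K\notin\Omega_f(O)$. By compactness there is $c>0$ such that
\begin{equation}\label{isolated}
\dist(\pi_f\omega,f_i(K))\ge c\quad\text{for }\omega\in\Upsilon,\ i\ne\omega_1.
\end{equation}
For large $n$, this inequality holds with $c/2$ on $\Upsilon^{(n)}$, for all systems $g$ close to $f$. So the points of $\pi_g\Upsilon^{(n)}$ are uniquely coded for $g$. Taking $g=f$ gives $\Upsilon=\Upsilon^{(n)}$. For $g$ close to $f$ the covering property of $O$ persists. With \eqref{usc}, we get $\Upsilon\subset\Upsilon_g\subset\Lambda_g(O)\subset\Upsilon$, where $\Upsilon_g$ is the set of unique codings for $g$. All the assertions follow.
\end{proof}

\section{Multifractal analysis of weak Gibbs measures: Proof of Theorem~\ref{multifractal}}

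We begin with local estimates, then bound the $L^q$-spectrum from below, and finally compute the Hausdorff spectra. Put $\Theta(q)=\inf_\alpha\{q\alpha-D(\alpha)\}$. We use the following general inequalities (see \cite{Olsen,LN,Barral}), in which a negative bound means that the set is empty:
\begin{equation}\label{general}
\dim_H\{\dl(\mu,\cdot)\le\beta\}\le q\beta-\tau_\mu(q)\quad(q\ge0),\qquad
\dim_HE(\mu,\alpha)\le q\alpha-\overline\tau_\mu(q)\quad(q\in\R).
\end{equation}
We assume that $s(f)>1$, and return to the case $s(f)<1$ at the end.

\subsection{Local estimates}

\begin{lemma}\label{lower}
Let $\beta>\alpha_0$, and let $Y\subset K\setminus U$ be compact. Then $\mu(B(x,r))\ge r^{o(1)}p_u(r/r_u)^\beta$ as $r\to0$, uniformly over the words $u$ with $r_u\ge r$ and the points $x\in f_u(Y)$. In particular $\du(\mu,x)\le\alpha_0$ on $K\setminus U$.
\end{lemma}

\begin{proof}
Mix a minimizer in the definition of $\alpha_0$ with a small multiple of a measure for which $d=s(f)$. This gives $\nu$ with $d(\nu)>1$ and $\alpha(\nu)-d(\nu)+1<\beta$. Apply Fact~\ref{typical} and Lemma~\ref{cover} with $\gamma$ small, and put $\vartheta=\theta^k$. Every $y\in O$ lies in $f_v(O)$ for at least $\vartheta^{j(1-d(\nu)+O(\gamma))}$ words $v\in\mathcal U^j$. These words satisfy $r_v\le\vartheta^{j(1-\gamma)}$ and $p_v\ge\vartheta^{j(\alpha(\nu)+O(\gamma))}$. So for each $t\in(0,1]$ there are words $v$, of a common length $O(1+|\log t|)$, with
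$$
y\in f_v(I),\qquad r_v\le t,\qquad\textstyle\sum_vp_v\ge ct^\beta.
$$
By \eqref{dichotomy}, finitely many sets $f_w(O)$ cover $Y$. Write $x=f_{uw}(y)$ with $y\in O$, and take $t=r/\|f_u'\|_\infty$. The cylinders $[uwv]$ are disjoint and project into $B(x,r)$. Adding their masses gives the estimate.
\end{proof}

\begin{lemma}\label{moran}
Let $\nu$ be an invariant measure with $d(\nu)<1$ on an irreducible subshift of finite type $\Lambda$. There is a probability measure $\mathbf m$ on $\Lambda$ such that $\log p_{\omega|n}/\log r_{\omega|n}\to\alpha(\nu)$ on its support, and $\mathbf m\circ\pi_f^{-1}$ vanishes on sets of Hausdorff dimension less than $d(\nu)$.
\end{lemma}

\begin{proof}
Let $\W_k$ be given by Fact~\ref{typical}, with $\eta=1/k$ and word lengths tending to infinity. For $k\ge k_0$ it generates a subshift of conformal dimension less than $1$. By Lemma~\ref{gaps}(2), a point lies in $f_u(I)$ for at most $C_ke^{n/k}$ of its words $u$ of length $n$. Let $\mathbf m$ be the law of the sequence formed by $N_k$ independent uniform words of $\W_k$, for $k=k_0,k_0+1,\dots$ in turn.

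If $N_k$ grows fast enough, the words $u$ of length $n$ with $\mathbf m([u])>0$ satisfy
$$
r_u=e^{n\int\Psi d\nu+o(n)},\qquad p_u=r_u^{\alpha(\nu)+o(1)},\qquad\mathbf m([u])=r_u^{d(\nu)+o(1)}.
$$
By submultiplicativity, a point lies in $f_u(I)$ for at most $e^{o(n)}$ of them. Given a small interval $J$, take the largest $n$ for which all these intervals $f_u(I)$ are longer than $J$. Those which meet $J$ contain one of its endpoints. Hence $\mathbf m(\pi_f^{-1}J)\le|J|^{d(\nu)+o(1)}$, and the mass distribution principle applies.
\end{proof}

\begin{lemma}\label{onU}
For every $\alpha$, the sets $U\cap E(\mu,\alpha)$ and $U\cap\overline E(\mu,\alpha)$ both have Hausdorff dimension $\max_\Lambda T_\Lambda^*(\alpha)$, where $\Lambda$ runs over the irreducible components of $\Upsilon$.
\end{lemma}

\begin{proof}
Let $\omega\in\Upsilon$. By \eqref{isolated}, every sequence outside $[\omega|n]$ projects at distance at least $c\min|f'_{\omega|n}|$ from $\pi_f\omega$. So the lower and upper local dimensions at $\pi_f\omega$ are the lower and upper limits of $\log p_{\omega|n}/\log r_{\omega|n}$. Lemma~\ref{moran} now gives the lower bound.

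Each $\omega\in\Upsilon$ has a shift in some component $\Lambda$. If the upper limit is $\alpha$, this shift has infinitely many prefixes $u$ with $r_u^{\alpha+\delta}\le p_u\le r_u^{\alpha-\delta}$. By \eqref{series}, the sum of $r_u^t$ over such words converges when $t>q\alpha-T_\Lambda(q)+|q|\delta$. As $q$ and $\delta$ are arbitrary, this gives the upper bound.
\end{proof}

\subsection{Lower bound for $\tau_\mu$}

We prove that $\tau_\mu\ge\Theta$. First, if $(\alpha,d)=(\alpha(\nu),d(\nu))$ for an invariant measure $\nu$, then
\begin{equation}\label{envelope}
q\big(\alpha-(d-1)^+\big)-\min(d,1)\ge\Theta(q)\qquad(q\ge0).
\end{equation}
Indeed, if $d\ge1$ or $\alpha\ge\alpha_0$, the left-hand side is at least $q\alpha_0-1$. Otherwise $d\le D(\alpha)$.

\smallskip
\noindent{\bf Case $0\le q\le1$.}
Let $\delta>0$. By \eqref{series}, for small $r$ the set $\mathcal C(r)$ splits into a bounded number of classes with the following property. For some $\alpha$ with $d=T^*(\alpha)\ge0$, the class has at most $r^{-d-\delta}$ words, each of mass at most $r^{\alpha-\delta}$. Such a class meets at most $Cr^{-\min(d,1)-\delta}$ balls of a packing of radius $r$. By the subadditivity of $x\mapsto x^q$ and H\"older's inequality, its contribution to $\sum_i\mu(B_i)^q$ is at most
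$$
r^{q(\alpha-d)-(1-q)\min(d,1)-O(\delta)}.
$$
Up to $O(\delta)$, the exponent is the left-hand side of \eqref{envelope}. It is also at least $q\alpha-d$. Thus $\tau_\mu\ge\max(\Theta,T)$ on $[0,1]$.

\smallskip
\noindent{\bf Case $q>1$.}
Put $t=\min(q-1,T(q))$. The left-hand side of \eqref{envelope} is at most $q\alpha-d$, and for an equilibrium state it is at most $q-1$. So $t\ge\Theta(q)$, and it suffices to prove $\tau_\mu(q)\ge t$. We pass from one good scale to all scales by a form of the submultiplicativity of \cite{PS}.

Take $r$ small such that \eqref{massbound} holds at the radius $2r$. By \eqref{series},
$$
\int\mu(B(x,2r))^q\,dx\le Cr^{1-q\delta}\sum_{r_u\ge r}p_u^q(r/r_u)^{q-1}\le r^{1+t-O(\delta)}.
$$
Define an operator on $L^q(I)$ by $\mathcal L\varphi=\sum_{u\in\mathcal C(r)}p_u(\varphi\circ f_u^{-1})\mathbf 1_{f_u(I)}$. Let $Z_u$ be the supremum of $\mathcal L1$ on $f_u(I)$. Then $Z_u\le r^{-\delta}\mu(B(x,2r))$ for all $x\in f_u(I)$. Jensen's inequality and a change of variables give
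$$
\|\mathcal L\|^q\le\sum_{u\in\mathcal C(r)}p_uZ_u^{q-1}\|f_u'\|_\infty\le r^{-O(\delta)}\int\mu(B(x,2r))^q\,dx\le r^{1+t-O(\delta)}.
$$
Now keep $r$ fixed, and put $\rho_k=c_0r^{k(1+\delta)}$. Let $w$ be a concatenation of $k$ words of $\mathcal C(r)$. If $f_w(K)$ meets $B(x,\rho_k)$, then $x\in f_w(I)$. So $\mu(B(x,\rho_k))\le e^{o(k)}\mathcal L^k1(x)$. A packing of radius at most $\rho_k/2$ and at least $\rho_{k+1}/2$ therefore satisfies
$$
\sum_i\mu(B_i)^q\le\rho_{k+1}^{-1}\int\mu(B(x,\rho_k))^q\,dx\le\rho_k^{\,t-O(\delta)}
$$
for large $k$. Letting $\delta\to0$ gives $\tau_\mu(q)\ge t$.

\smallskip
\noindent{\bf Case $q<0$.}
Let $\Upsilon=\Upsilon^{(n)}$, and let $Y$ be the union of the sets $\pi_f[w]$ with $w\in\A^n\setminus\Upsilon_n$. It is a compact subset of $K\setminus U$. Fix $\beta>\alpha_0$. Given $x\in K$, follow a coding of $x$ until the next $n$ letters form a word outside $\Upsilon_n$, or until one more letter would make $r_u<r$. The prefix $u$ obtained belongs to $\Upsilon_*$ and has $r_u\ge r$. Moreover $\mu(B(x,r))\ge r^{o(1)}p_u(r/r_u)^\beta$. This follows from Lemma~\ref{lower} in the first case, and is clear in the second. The interval $f_u(I)$ contains at most $2r_u/r$ centers of a packing of radius $r$. By \eqref{series},
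$$
\sum_i\mu(B_i)^q\le r^{o(1)}\sum_{u\in\Upsilon_*,\ r_u\ge r}p_u^q(r/r_u)^{q\beta-1}\le r^{\min(q\beta-1,\,T_\Upsilon(q))+o(1)}.
$$
Thus $\tau_\mu(q)\ge\min(q\alpha_0-1,T_\Upsilon(q))$. We have $T_\Upsilon(q)=q\alpha(\nu)-d(\nu)$ for an ergodic measure $\nu$ on a component of $\Upsilon$, and $d(\nu)<1$. If $\alpha(\nu)\le\alpha_0$, this number is at least $q\alpha_0-1$. Otherwise $d(\nu)\le D(\alpha(\nu))$. In both cases $\tau_\mu(q)\ge\Theta(q)$.

\subsection{The Hausdorff spectra}

For $\alpha>\alpha_0$, Lemma~\ref{lower} gives $\overline E(\mu,\alpha)\subset U$. By Lemma~\ref{onU}, both $E(\mu,\alpha)$ and $\overline E(\mu,\alpha)$ have dimension $D(\alpha)$.

The concave function $T^*$ is less than $1$ on $(-\infty,\alpha_0)$, and it reaches its maximum $s(f)>1$ to the right of $\alpha_0$. So on $(-\infty,\alpha_0)$ it is strictly increasing where it is finite, and only $q\ge0$ matters in its definition. The function $D$ is upper semicontinuous, is finite on a compact set, and reaches its maximum $1$ only at $\alpha_0$. So its concave envelope $\Theta^*$ is also less than $1$ on $(-\infty,\alpha_0)$, and has the same two properties there. By \eqref{general} and Section 6.2,
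\begin{equation}\label{lowerlevel}
\dim_H\{\dl(\mu,\cdot)\le\beta\}\le\Theta^*(\beta)<1\qquad(\beta<\alpha_0).
\end{equation}
With Lemma~\ref{lower} and $\dim_HU<1$, this shows that Lebesgue almost every point of $K$ lies in $E(\mu,\alpha_0)$. Since $K$ has nonempty interior, part (4) is proved, and so is part (1) for $\alpha\ge\alpha_0$.

Next we show that
\begin{equation}\label{upperlevel}
\dim_H\{\du(\mu,\cdot)\le\beta\}\le T^*(\beta)\qquad(\beta<\alpha_0).
\end{equation}

Suppose first that $1\le\beta<\alpha_0$. Then an equilibrium state of $\Phi$ has $\alpha(\nu)=d(\nu)<1$. For $q\ge1$ we get $q\beta-T(q)\ge\beta=\beta-T(1)$. So only $q\in[0,1]$ matters in the definition of $T^*(\beta)$, and there $\tau_\mu\ge T$. Hence \eqref{upperlevel} follows from \eqref{general}.

Suppose now that $\beta<1$, and take $\delta>0$ with $\beta+2\delta<1$. Let $\du(\mu,x)\le\beta$. At each small radius $r$ for which \eqref{massbound} holds, there is a word $u$ with $r_u\ge r$, $\dist(x,f_u(I))\le6r$ and
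$$
p_u/r_u\ge r^{\beta+2\delta-1}\ge r_u^{\beta+2\delta-1}.
$$
The middle term tends to infinity as $r\to0$. So $x$ is within $6r_u$ of $f_u(I)$ for infinitely many words with $p_u\ge r_u^{\beta+2\delta}$. By \eqref{series}, the sum of $r_u^t$ over such words converges if $q\ge0$ and $t>q(\beta+2\delta)-T(q)$. This proves \eqref{upperlevel}.

Let $\alpha<\alpha_0$. By \eqref{upperlevel}, $\dim_H\overline E(\mu,\alpha)\le T^*(\alpha)$. If $T^*(\alpha)\ge0$, apply Lemma~\ref{moran} to a measure $\nu$ on $\Sigma$ with $\alpha(\nu)=\alpha$ and $d(\nu)=T^*(\alpha)$. Since $\mu(f_u(I))\ge\tm([u])$, the measure $\mathbf m\circ\pi_f^{-1}$ is carried by $\{\du(\mu,\cdot)\le\alpha\}$. By \eqref{upperlevel} and strict monotonicity, it vanishes on $\{\du(\mu,\cdot)\le\beta\}$ for each $\beta<\alpha$. So it is carried by $\overline E(\mu,\alpha)$, which completes the proof of part (1). If moreover $D(\alpha)=\Theta^*(\alpha)$, the same argument with \eqref{lowerlevel} shows that it is carried by $E(\mu,\alpha)$.

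We now know that $\dim_HE(\mu,\alpha)=D(\alpha)$ whenever $D(\alpha)=\Theta^*(\alpha)$. Given $q$, this applies to a minimizer $\alpha$ of $q\alpha-D(\alpha)$. By \eqref{general}, $\overline\tau_\mu(q)\le q\alpha-D(\alpha)=\Theta(q)$, and part (2) follows. Part (3) then follows from
$$
\dim_HE(\mu,\alpha)\le\dim_H\overline E(\mu,\alpha)=D(\alpha)\le\Theta^*(\alpha)=\tau_\mu^*(\alpha).
$$
If $\alpha_0>1$, then $T(q)\le q-1$ for $q\ge1$, so $\tau_\mu\ge T$ on $[0,\infty)$ by Section 6.2. Hence $\tau_\mu^*=D$ on $(-\infty,\alpha_0)$, which justifies Remark~\ref{limits}.

Finally let $s(f)<1$. Then $\Upsilon=\Sigma$, and Lemma~\ref{onU} shows that both Hausdorff spectra equal $T^*$. The three cases of Section 6.2 give $\tau_\mu\ge T$, because $T(q)\le q-1$ for $q>1$ and $Y$ is empty. The second inequality in \eqref{general} gives $\overline\tau_\mu\le T$. This completes the proof of Theorem~\ref{multifractal}.\qed

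\end{document}
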